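\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\begin{document}

\title[Ordinary complete intersections in flag varieties]{Ordinarity of general complete intersections in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $G$ be a semisimple group in characteristic $p>0$ with no factor of type $E_8$. We prove that a general complete intersection in a flag variety $G/P$ is ordinary in the sense of Bloch and Kato, for every $p$, every codimension and every multidegree. This extends Illusie's theorem for projective space.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. For a smooth projective $k$-scheme $V$, let $B\Omega^i_V=d\Omega^{i-1}_V$ be the sheaf of locally exact $i$-forms. Following Bloch and Kato \cite{BK}, one calls $V$ \emph{ordinary} if
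\begin{equation}\label{def}
H^j(V,B\Omega^i_V)=0\quad\text{for all $i$ and $j$.}
\end{equation}
For $i=1$ this says that Frobenius is bijective on each $H^j(V,{\mathcal O}_V)$, that is, that the Hasse--Witt matrices of $V$ are invertible. The conditions with $i>1$ govern the higher slopes of crystalline cohomology.

Let $G$ be a connected semisimple group over $k$, let $P$ be a reduced parabolic subgroup, and put $X=G/P$. Fix globally generated line bundles $L_1,\dots,L_r$ on $X$. For
\[ f=(f_1,\dots,f_r)\in S=\prod_{n=1}^r H^0(X,L_n), \]
let $Y_f\subseteq X$ be the scheme of common zeros of the $f_n$. When $X$ is a projective space, Illusie \cite{I} showed that the general $Y_f$ is ordinary, confirming a conjecture of Mazur \cite{M}. We solve the corresponding problem for flag varieties of every type but one.

\begin{theorem}\label{main}
Suppose that $G$ has no simple factor of type $E_8$. Then there is a dense open subset of $S$ over which $Y_f$ is smooth, of pure dimension $\dim X-r$ (or empty), and ordinary.
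\end{theorem}

{\bf Remark:} By Kempf's vanishing theorem the $f_n$ lift to the Witt vectors of $k$, so $Y_f$ is the reduction of a smooth complete intersection $Y'$ of the same type in characteristic zero. By \cite[Section 9]{BK}, ordinarity implies that the slopes of Frobenius on $H^m_{\rm cris}(Y_f)\otimes{\mathbb Q}$ are integers, the slope $i$ occurring $h^{i,m-i}(Y')$ times. The generic Newton polygon thus equals the Hodge polygon at every prime.

{\bf Example:} The theorem covers all complete intersections in Grassmannians, including the orthogonal and symplectic ones, and in the Cayley plane and the Freudenthal variety. Among them are the Gushel--Mukai fourfolds of type $(1,2)$ in ${\rm Gr}(2,5)$, the Calabi--Yau threefolds cut out by seven hyperplanes in ${\rm Gr}(2,7)$, and the hyperplane sections of ${\rm Gr}(3,10)$. In each family the general member is ordinary in every characteristic.

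{\bf Remark:} We do not prove the statement for $E_8$, and we know of no counterexample. The proof depends on Lemma~\ref{weights}, which is false for the adjoint weight of~$E_8$.

Generic invertibility of the Hasse--Witt matrix for complete intersections in projective space is due to Koblitz \cite{K}. For hypersurfaces, Adolphson and Sperber \cite{AS} gave a proof using $A$-hypergeometric series. Wan \cite{W} treated whole Newton polygons of hypersurfaces in tori by decomposing the Newton polytope. The closest result we know for flag varieties is that of Huang, Lian, Yau and Yu \cite{HLYY}. Using Bott--Samelson varieties, they express the Hasse invariant of an anticanonical hypersurface in $G/P$, for $G$ of any type, as a truncated period, which in particular is generically nonzero. That result concerns the case $i=1$ of \eqref{def}. To our knowledge, full ordinarity was not known in general even for hyperplane sections of Grassmannians.

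Illusie degenerates a hypersurface to a union of hypersurfaces of lower degree, and his induction ends with linear spaces. In a Grassmannian the same induction ends with linear sections, which in general have a large middle cohomology, and it cannot continue because every hyperplane section of a Grassmannian is irreducible. We use his degeneration criterion, but on Bott--Samelson varieties, where hyperplane sections can become reducible. The criterion requires a degenerate member that is reduced, and the Schubert divisor usually pulls back with multiplicities. The main point is that in the classical types and in types $E_6$ and $E_7$ the excess multiplicities can be absorbed into a general section of a second line bundle. The strata that result are again complete intersections on Bott--Samelson varieties, so the induction goes through. Types $F_4$ and $G_2$ are reached by embedding them in $E_6$ and $B_3$.

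Throughout, schemes are over $k$, and calling a scheme ordinary includes the assertion that it is smooth and projective. It need not be connected. The empty scheme is ordinary and has pure dimension $e$ for every $e\in{\mathbb Z}$.

\section{Criteria for ordinarity}

We shall use four known results.
\begin{itemize}
\item[(O1)] In a smooth proper family, the points of the base with ordinary fiber form an open set \cite[Proposition 1.2]{I}.
\item[(O2)] Let $\varphi$ be a flat projective morphism from a smooth scheme to a smooth connected curve, smooth away from the fiber over a point $0$. Suppose that this fiber is a reduced divisor with simple normal crossings, and that its components and all their intersections are ordinary. Then the general fiber of $\varphi$ is ordinary \cite[Section 1, in particular Proposition 1.10]{I}.
\item[(O3)] A smooth projective scheme $V$ is ordinary if and only if the operator $F$ is bijective on ${\mathcal H}(V)=\bigoplus_{i,j}H^j(V,W\Omega^i_V)$ (\cite[Section 7]{BK}, \cite[IV.4.13]{IR}).
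\item[(O4)] Correspondences between smooth projective schemes, that is, elements of the integral Chow groups ${\rm CH}(V\times V')$, act on ${\mathcal H}$ compatibly with composition and with $F$ (\cite[Theorem 1]{CR}, extending \cite{G}).
\end{itemize}

\begin{lemma}\label{motive}
A smooth projective scheme $V$ is ordinary in each of the following cases.
\begin{itemize}
\item[(a)] $V$ is a projective bundle over an ordinary scheme, or the blow-up of an ordinary scheme along an ordinary center.
\item[(b)] A torus acts on $V$ with finitely many fixed points.
\item[(c)] There is a morphism $V'\to V$, with $V'$ ordinary, that has a section over a dense open subset of $V$.
\item[(d)] There are ordinary closed subschemes $V_1,\dots,V_n$ of $V$ such that $U=V\setminus\bigcup_j V_j$ admits an open immersion $\iota$ into an ordinary scheme $V'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the diagonal $\Delta_V$ is a finite sum of correspondences, each of which factors through an ordinary scheme. By (O4), ${\mathcal H}(V)$ is then an $F$-equivariant retract of a module on which $F$ is bijective, so $V$ is ordinary by (O3).

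In case (a), such a sum is provided by the projective bundle and blow-up formulas for Chow motives \cite{Ma}. In case (b), choose a one-parameter subgroup with the same fixed points as the torus. The Bia{\l}ynicki-Birula decomposition shows that the integral motive of $V$ is a sum of Tate motives \cite{BB,Br}, so $\Delta_V$ is a sum of correspondences factoring through a point. In case (c), $\Delta_V$ is the composite of the closure of the graph of the section with the graph of the morphism.

In case (d), let $\Gamma\subseteq V\times V'$ be the closure of the graph of $\iota$ and let $\Gamma^t$ be its transpose. The restriction of $\Gamma$ to $U\times V'$ is the graph of $\iota$, and the restriction of $\Gamma^t$ to $\iota(U)\times V$ is the graph of $\iota^{-1}$. Hence $\Delta_V-\Gamma^t\circ\Gamma$ restricts to zero in ${\rm CH}(U\times V)$. By the localization sequence it is a sum of cycles supported on the $V_j\times V$. A correspondence supported on $V_j\times V$ factors through $V_j$.
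\end{proof}

We next put (O2) in a form suited to pencils. The ambient scheme is required to be smooth only along the degenerate member, so that the smoothness of the general member is part of the conclusion. This will spare us any appeal to Bertini's theorem in characteristic $p$.

Let $V$ be a projective scheme, let $\{a_j\}_{j\in J}$ be finitely many sections of line bundles $M_j$ on $V$, and let $h$ be a section of $\bigotimes_j M_j$. Write $A_j$ and $H$ for the zero schemes of $a_j$ and $h$, and put
\[ a=\prod_{j\in J}a_j,\qquad A=\bigcup_{j\in J}A_j,\qquad A_I=\bigcap_{j\in I}A_j\quad\text{for $\emptyset\neq I\subseteq J$.} \]
Intersections are always scheme-theoretic.

\begin{proposition}\label{pencil}
Let $e\geq 0$ and suppose that
\begin{itemize}
\item[(i)] $V$ is smooth of dimension $e+1$ at every point of $A$;
\item[(ii)] for each nonempty $I\subseteq J$, the schemes $A_I$ and $A_I\cap H$ are ordinary, of pure dimensions $e+1-|I|$ and $e-|I|$ respectively.
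\end{itemize}
Then for all but finitely many $t\in k$, the zero scheme $Y_t$ of $a-th$ is ordinary of pure dimension $e$.
\end{proposition}

\begin{proof}
By (i) and (ii), at each point of $A$ those of the sections $a_j$, $h$ that vanish there form part of a system of local coordinates. We use induction on the number of indices $j$ for which $A_j\cap H\neq\emptyset$.

If there are none, then $\varphi=a/h$ is a morphism $V\to{\mathbb P}^1$. Near a point of $A$ it is a product of distinct local coordinates. So $A$ has a smooth open neighborhood $N$ of pure dimension $e+1$ such that $\varphi$ is flat on $N$ and smooth on $N\setminus A$. The set $\varphi(V\setminus N)$ is closed and does not contain $0$, hence is finite. Over its complement we may apply (O2), and $Y_t=\varphi^{-1}(t)$.

Now suppose that $C=A_j\cap H$ is nonempty. It is smooth of codimension two and lies in the smooth locus of $V$. Let $\tau:V'\to V$ be the blow-up along $C$ and let $\epsilon$ be the section defining the exceptional divisor. Put
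\[ a'_j=\tau^*a_j/\epsilon,\qquad h'=\tau^*h/\epsilon,\qquad a'_n=\tau^*a_n\quad\text{for $n\neq j$,} \]
and mark the associated schemes with primes. Then $A'_j$ and $H'$ are disjoint and map isomorphically onto $A_j$ and $H$. In the local coordinates above one sees the following.
\begin{itemize}
\item If $j\in I$, then $A'_I\cong A_I$ and $A'_I\cap H'=\emptyset$.
\item If $j\notin I$, then $A'_I$ is the blow-up of $A_I$ along $A_{I\cup\{j\}}\cap H$, and $A'_I\cap H'\cong A_I\cap H$.
\end{itemize}
By Lemma~\ref{motive}(a), conditions (i) and (ii) hold on $V'$. One fewer of the divisors meets $H'$, so the conclusion holds for the schemes $Y'_t$.

Finally, for $t\neq 0$ the sections $a_j$ and $a-th$ generate the ideal of $C$ and are part of a system of local coordinates at each point of $C$. Hence $Y'_t$, which is defined by $\tau^*(a-th)/\epsilon$, maps isomorphically onto $Y_t$.
\end{proof}

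\section{Types $F_4$ and $G_2$}

Passing to the simply connected cover of $G$ does not change its flag varieties, so we assume from now on that $G$ is simply connected and has no factor of type $E_8$. Let $T\subseteq B\subseteq P$ be a maximal torus and a Borel subgroup. We remove the factors of types $F_4$ and $G_2$ by enlarging the group. The two embeddings that we use are among the spherical pairs of minimal rank, classified in characteristic zero by Ressayre \cite{R}. We check directly that the properties we need hold in all characteristics.

\begin{lemma}\label{unfold}
The group $G$ is a closed subgroup of a simply connected semisimple group $\tilde G$ whose simple factors are classical or of type $E_6$ or $E_7$, in such a way that $G/B$ is a closed subvariety of the full flag variety ${\mathcal B}$ of $\tilde G$ and the following hold.
\begin{itemize}
\item[(a)] Every globally generated line bundle on $G/B$ is the restriction of a globally generated line bundle on ${\mathcal B}$.
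\item[(b)] The torus $T$ has finitely many fixed points on ${\mathcal B}$.
\item[(c)] Some Borel subgroup $B'\supseteq T$ of $\tilde G$ satisfies ${\rm Lie}\,G+{\rm Lie}\,B'={\rm Lie}\,\tilde G$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $G$ is simple, and we take $\tilde G=G$ unless $G$ has type $F_4$ or $G_2$. In type $F_4$, the group $G$ is the fixed group of the pinned involution $\sigma$ of the simply connected group $\tilde G$ of type $E_6$. In type $G_2$, it is the fixed group of the group $S_3$ of pinned automorphisms of ${\rm Spin}_8$, and we let $\tilde G={\rm Spin}_7$ be the fixed group of a transposition.

These descriptions are valid in every characteristic. The simple coroots of a fixed group are the sums of the orbits of simple coroots, and its root vectors are signed sums over orbits of root vectors (see \cite[Section 11]{St} and \cite{ALRR}). We may take $T$ and $B$ to be the intersections of $G$ with the torus $\tilde T$ and the Borel subgroup of the pinning of $\tilde G$. This embeds $G/B$ in ${\mathcal B}$. Each fundamental weight of $G$ is the restriction of a fundamental weight of $\tilde G$, which proves (a).

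Every root of $\tilde G$ restricts to a root of $G$. In particular no root is trivial on $T$, which proves (b). A long root of $G$ has one preimage. A short root has two, $\beta'$ and $\beta''$, and its root vector has nonzero components in both the root spaces of $\beta'$ and $\beta''$.

We claim that there is a real weight $\xi$ of $\tilde T$ such that $(\xi,\beta')(\xi,\beta'')<0$ for every such pair. In type $E_6$ we have $\beta''=\sigma\beta'$, and a general $\xi$ with $\sigma\xi=-\xi$ will do. In type $B_3$, for a suitable choice of signs of the usual orthonormal basis, the kernel of restriction to $T$ is spanned by $\xi=\varepsilon_1+\varepsilon_2+\varepsilon_3$. The pairs are $\pm\{\varepsilon_n,\varepsilon_n-\xi\}$, and their products with $\xi$ are $\pm\{1,-2\}$. This proves the claim.

Let $B'\supseteq\tilde T$ be a Borel subgroup containing all root groups with $(\xi,\beta)>0$. Then ${\rm Lie}\,B'$ contains ${\rm Lie}\,\tilde T$ and one root space from each pair. So ${\rm Lie}\,G+{\rm Lie}\,B'$ contains every $T$-weight space of ${\rm Lie}\,\tilde G$.
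\end{proof}

We fix such $\tilde G$ and $B'$. Write ${\mathcal B}_0$ for the subvariety $G/B$ of ${\mathcal B}$, let $c$ be its codimension, and let $x_0\in{\mathcal B}$ be the point fixed by $B'$. Roots, weights and the Weyl group will now always be those of $\tilde G$.

\section{Reduced divisors}

Let $\alpha_i$, $\omega_i$ and $s_i$ be the simple roots, fundamental weights and simple reflections, numbered as in \cite{Bo}. Let $W_i$ be the group generated by the $s_j$ with $j\neq i$, and let $R_i$ be the set of roots $\beta$ with $\langle\omega_i,\beta^\vee\rangle>0$. The set $R_i$ consists of positive roots and is stable under $W_i$.

\begin{lemma}\label{weights}
There are dominant weights $\nu_i$ and an additive function $\lambda\mapsto|\lambda|$ from dominant weights to nonnegative integers such that, for every $i$, one has $|\nu_i|<|\omega_i|$ and
\begin{equation}\label{zeroone}
\langle\omega_i-\nu_i,\beta^\vee\rangle\in\{0,1\}\quad\text{for all $\beta\in R_i$.}
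\end{equation}
\end{lemma}

\begin{proof}
We may assume that the root system is irreducible. A minuscule dominant weight takes only the values $0$ and $1$ on positive coroots, so we put $\nu_i=0$ when $\omega_i$ is minuscule. This disposes of type $A$. Assume now that $\omega_i$ is not minuscule.

In types $C_n$ and $D_n$ take $\nu_i=\omega_{i-1}$, so that $\omega_i-\nu_i=\varepsilon_i$. This weight takes the values $0,\pm1$ on coroots. The positive roots giving $-1$ are the $\varepsilon_a-\varepsilon_i$ with $a<i$, and these are not in $R_i$.

In type $B_n$ we have $i<n$. Take $\nu_i=\omega_n$, so that
\[ \omega_i-\nu_i=\tfrac12(\varepsilon_1+\cdots+\varepsilon_i-\varepsilon_{i+1}-\cdots-\varepsilon_n). \]
The coroots of the elements of $R_i$ are the $2\varepsilon_a$ with $a\leq i$, the $\varepsilon_a+\varepsilon_b$ with $a\leq i$ and $a<b$, and the $\varepsilon_a-\varepsilon_b$ with $a\leq i<b$. Thus \eqref{zeroone} holds.

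In types $E_6$ and $E_7$ it suffices to write $\omega_i-\nu_i=u\varpi$ with $u\in W_i$ and $\varpi$ dominant and minuscule, because $u^{-1}$ preserves $R_i$. The minuscule weights are $\omega_1,\omega_6$ for $E_6$ and $\omega_7$ for $E_7$. The Dynkin diagram is the chain $1,3,4,5,\dots$ with the node $2$ joined to $4$. Applying one reflection at a time gives the following identities, whose left-hand sides define the $\nu_i$. For $E_6$,
\begin{align*}
\omega_3-\omega_1&=s_1\omega_1, & \omega_4-\omega_3&=s_3s_1\omega_1,\\
\omega_5-\omega_6&=s_6\omega_6, & \omega_2-\omega_1&=s_1s_3s_4s_5s_6\omega_6.
\end{align*}
For $E_7$,
\begin{align*}
\omega_6-\omega_7&=s_7\omega_7, & \omega_1-\omega_7&=s_7s_6s_5s_4s_3s_2s_4s_5s_6s_7\omega_7,\\
\omega_5-\omega_6&=s_6s_7\omega_7, & \omega_2-\omega_1&=s_1s_3s_4s_5s_6s_7\omega_7,\\
\omega_4-\omega_5&=s_5s_6s_7\omega_7, & \omega_3-\omega_2&=s_2s_4s_5s_6s_7\omega_7.
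\end{align*}
In no case does $s_i$ occur in the expression for $\omega_i-\nu_i$.

Each $\nu_i$ is zero or fundamental, and in every type the sequence obtained by iterating $\omega_i\mapsto\nu_i$ reaches $0$. We may therefore define $|\omega_i|=1+|\nu_i|$ recursively, starting from $|0|=0$, and extend by additivity.
\end{proof}

We recall the Bott--Samelson varieties (see \cite{D} or \cite[Chapter 2]{BKu}). Let $q_i$ be the ${\mathbb P}^1$-fibration of ${\mathcal B}$ associated to $\alpha_i$. For a weight $\lambda$, let $L(\lambda)$ be the line bundle on ${\mathcal B}$ that has degree $\langle\lambda,\alpha_i^\vee\rangle$ on the fibers of $q_i$ for each $i$. It is globally generated exactly when $\lambda$ is dominant, and the relative tangent bundle of $q_i$ is $L(\alpha_i)$. For a word ${\bf i}=(i_1,\dots,i_\ell)$, not necessarily reduced, put
\[ Z({\bf i})=\{(x_1,\dots,x_\ell)\in{\mathcal B}^\ell\mid q_{i_j}(x_j)=q_{i_j}(x_{j-1})\text{ for } j=1,\dots,\ell\}. \]
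This is an iterated ${\mathbb P}^1$-bundle of dimension $\ell$ on which $B'$ acts. For $0\leq m\leq\ell$, let $\pi_m:Z({\bf i})\to{\mathcal B}$ be the $B'$-equivariant map given by $x_m$. Let $D_j$ be the divisor $x_j=x_{j-1}$. For $I\subseteq\{1,\dots,\ell\}$, the intersection $D_I=\bigcap_{j\in I}D_j$ is the Bott--Samelson variety of the word obtained by deleting the letters in the positions $I$. On it, $\pi_m$ becomes the projection with index $m-|I\cap\{1,\dots,m\}|$.

\begin{lemma}\label{base}
For every word ${\bf i}$ of length $\ell$, the scheme $\pi_\ell^{-1}({\mathcal B}_0)$ is ordinary of pure dimension $\ell-c$.
\end{lemma}

\begin{proof}
Let $z$ be a point with $x=\pi_\ell(z)\in{\mathcal B}_0$. Under the surjection ${\rm Lie}\,\tilde G\to T_x{\mathcal B}$, the image of ${\rm Lie}\,G$ lies in $T_x{\mathcal B}_0$, and by equivariance the image of ${\rm Lie}\,B'$ lies in the image of $d\pi_\ell$ at $z$. By Lemma~\ref{unfold}(c), $\pi_\ell$ is transverse to ${\mathcal B}_0$, so $\pi_\ell^{-1}({\mathcal B}_0)$ is smooth of pure dimension $\ell-c$. It is a $T$-stable closed subscheme of ${\mathcal B}^\ell$. Lemmas~\ref{unfold}(b) and~\ref{motive}(b) now show that it is ordinary.
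\end{proof}

The next lemma supplies the degenerate members of our pencils. Let $d_j$ be the section of ${\mathcal O}(D_j)$ that defines $D_j$.

\begin{lemma}\label{reduced}
Suppose that $(i_1,\dots,i_m)$ is a reduced word for an element $w$ that has minimal length in $wW_i$. Then there is a subset $J_0\subseteq\{1,\dots,m\}$ such that on $Z({\bf i})$
\begin{equation}\label{split}
\pi_m^*L(\omega_i)\cong\pi_m^*L(\nu_i)\otimes{\mathcal O}\bigg(\sum_{j\in J_0}D_j\bigg).
\end{equation}
For every $g\in H^0({\mathcal B},L(\nu_i))$ there is $b\in H^0({\mathcal B},L(\omega_i))$ with $\pi_m^*b=\pi_m^*g\cdot\prod_{j\in J_0}d_j$.
\end{lemma}

\begin{proof}
Everything is pulled back from $Z(i_1,\dots,i_m)$, so we may assume that $m=\ell$. We first recall a formula of Demazure \cite{D}. Let $\lambda$ be a weight, fix $j$, and put $n=\langle\lambda,\alpha_{i_j}^\vee\rangle$. Let $\Delta$ be the diagonal in the fiber product of $q_{i_j}$ with itself. The bundle ${\rm pr}_2^*L(\lambda)(-n\Delta)$ is trivial on the fibers of ${\rm pr}_1$. It is therefore the pullback by ${\rm pr}_1$ of its restriction to $\Delta$, which is $L(\lambda-n\alpha_{i_j})$. Hence
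\[ \pi_j^*L(\lambda)\cong\pi_{j-1}^*L(s_{i_j}\lambda)\otimes{\mathcal O}(nD_j). \]
Since $\pi_0$ is constant, iteration gives
\begin{equation}\label{demazure}
\pi_m^*L(\lambda)\cong{\mathcal O}\bigg(\sum_{j=1}^m\langle\lambda,\beta_j^\vee\rangle D_j\bigg),\qquad\beta_j=s_{i_m}\cdots s_{i_{j+1}}\alpha_{i_j}.
\end{equation}
The word being reduced, the $\beta_j$ are the positive roots that $w$ makes negative. By the minimality of $w$ they lie in $R_i$. Taking $\lambda=\omega_i-\nu_i$ in \eqref{demazure} and using \eqref{zeroone}, we obtain \eqref{split}.

For a reduced word and a dominant weight $\lambda$, the pullback map from $H^0({\mathcal B},L(\lambda))$ to $H^0(Z({\bf i}),\pi_\ell^*L(\lambda))$ is surjective in every characteristic (\cite[II.14.15]{J}, \cite[Chapter 3]{BKu}). This gives the last assertion.
\end{proof}

\section{Induction}

To obtain a statement that is stable under degeneration, we allow each equation to be imposed at its own position in the word. A \emph{system} consists of a word ${\bf i}$ of length $\ell$ and pairs $(m_1,\lambda_1),\dots,(m_r,\lambda_r)$, where $r\geq0$, $0\leq m_n\leq\ell$, and each $\lambda_n$ is dominant. Its \emph{dimension} is $e=\ell-c-r$ and its \emph{size} is $\sum_n|\lambda_n|$. For $f\in\prod_n H^0({\mathcal B},L(\lambda_n))$, define a closed subscheme of $Z({\bf i})$ by
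\begin{equation}\label{system}
Y(f)=\pi_\ell^{-1}({\mathcal B}_0)\cap\{\pi_{m_1}^*f_1=\cdots=\pi_{m_r}^*f_r=0\}.
\end{equation}
Call the system \emph{good} if $Y(f)$ is ordinary of pure dimension $e$ for some $f$.

The scheme $Y(f)$ is locally cut out by $c+r$ equations in a smooth variety of dimension $\ell$. It is smooth of dimension $e$ at a point exactly when their differentials are independent there. Since $Z({\bf i})$ is projective, the $f$ for which this holds at all points of $Y(f)$ form an open set, over which the $Y(f)$ form a smooth proper family. By (O1), if the system is good, then $Y(f)$ is ordinary of pure dimension $e$ for all $f$ in a dense open set. We may therefore make general choices for finitely many good systems at once.

\begin{proposition}\label{good}
Every system is good.
\end{proposition}

\begin{proof}
If $r=0$, this is Lemma~\ref{base}. If $e<0$, then $Y(f)$ is empty for general $f$, by Lemma~\ref{base} and the global generation of the $L(\lambda_n)$. It is also empty for general $f$ if some $\lambda_n$ is zero. So assume that $r>0$, that $e\geq0$ and that no $\lambda_n$ is zero. By induction, assume that every system of smaller dimension is good, as is every system of dimension $e$ and smaller size. Number the pairs so that $m_1$ is the least of the $m_n$.

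\smallskip
{\bf Step 1.} \emph{A braid move within the first $m_1$ letters does not affect whether the system is good.}

Let ${\bf i}'$ be the new word and let $Y'(f)$ be the scheme \eqref{system} for the new system. Outside $\bigcup_j D_j$, the points $x_{j-1}$ and $x_j$ are in relative position $s_{i_j}$ for every $j$. By the Bruhat decomposition, the variety of chains of points of ${\mathcal B}$ whose successive relative positions spell a reduced word for $v$ is isomorphic, by taking endpoints, to the variety of pairs in relative position $v$. Apply this to the two sides of the braid relation. We get an isomorphism between the complements of $\bigcup_j D_j$ in $Z({\bf i})$ and $Z({\bf i}')$ that commutes with $\pi_m$ for all $m\geq m_1$. It identifies $Y(f)\setminus\bigcup_j D_j$ with an open subscheme of $Y'(f)$.

Suppose that the new system is good and let $f$ be general. Each $Y(f)\cap D_j$ is the scheme \eqref{system} for a system of dimension $e-1$, so it is ordinary of pure dimension $e-1$. Its $c+r+1$ local equations thus have independent differentials, and so $Y(f)$ is smooth of dimension $e$ at its points on $D_j$. At all other points the same follows from the comparison with $Y'(f)$. By Lemma~\ref{motive}(d), $Y(f)$ is ordinary. The converse holds by symmetry.

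\smallskip
{\bf Step 2.} \emph{We may assume that $(i_1,\dots,i_{m_1})$ is reduced.}

If it is not, then by Tits' solution of the word problem \cite{T} a sequence of braid moves takes it to a word with $i_j=i_{j+1}$ for some $j<m_1$. By Step 1 we may assume that it has this form. Forgetting $x_j$ makes $Z({\bf i})$ a ${\mathbb P}^1$-bundle, with a section, over the Bott--Samelson variety of the word with $i_j$ deleted. None of the conditions in \eqref{system} involves $x_j$. So $Y(f)$ is a projective bundle over the scheme \eqref{system} of a system of dimension $e-1$, and the given system is good by Lemma~\ref{motive}(a).

\smallskip
{\bf Step 3.} \emph{We construct a section $b\in H^0({\mathcal B},L(\lambda_1))$ and a factorization $\pi_{m_1}^*b=\prod_{j\in J}a_j$.}

If $\lambda_1$ is not fundamental, write $\lambda_1=\mu_1+\mu_2$ with $\mu_1,\mu_2$ dominant and nonzero. Choose general sections $g_j$ of $L(\mu_j)$, and put $b=g_1g_2$ and $a_j=\pi_{m_1}^*g_j$ for $j=1,2$.

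Suppose that $\lambda_1=\omega_i$. Write $s_{i_1}\cdots s_{i_{m_1}}=wv$, where $v\in W_i$ and $w$ has minimal length in $wW_i$. The lengths of $w$ and $v$ add up to $m_1$. Any two reduced words for an element are connected by braid moves \cite{T}. So by Step 1 we may assume that $(i_1,\dots,i_m)$ is a reduced word for $w$, for some $m\leq m_1$, and that none of $i_{m+1},\dots,i_{m_1}$ equals $i$. The bundle $L(\omega_i)$ and its sections are pulled back from the quotient of $\tilde G$ by the maximal parabolic subgroup attached to $i$, and $\pi_m$ and $\pi_{m_1}$ induce the same map to this quotient. We may therefore replace $m_1$ by $m$ without changing $Y(f)$. Now choose a general section $g$ of $L(\nu_i)$ and take $b$ from Lemma~\ref{reduced}. Put $J=\{0\}\cup J_0$, $a_0=\pi_{m_1}^*g$, and $a_j=d_j$ for $j\in J_0$.

In both cases the factors are of two kinds. Some are pullbacks by $\pi_{m_1}$ of independently chosen general sections of bundles $L(\mu)$, with $\mu$ dominant and $|\mu|<|\lambda_1|$. The others define distinct divisors $D_j$.

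\smallskip
{\bf Step 4.} \emph{We apply Proposition~$\ref{pencil}$.}

Choose $f_1,\dots,f_r$ general, independently of the sections in Step 3. Let $V$ be the scheme obtained by omitting the equation $\pi_{m_1}^*f_1=0$ from \eqref{system}. Restrict the $a_j$ and $h=\pi_{m_1}^*f_1$ to $V$.

Let $I\subseteq J$ be nonempty. Then $A_I\cap H$ is the scheme \eqref{system}, for general sections, of another system: each factor of the first kind in $I$ adds a pair $(m_1,\mu)$, and each factor of the second kind deletes a letter. This system has dimension $e-|I|<e$, so it is good. Removing from it the pair that comes from $(m_1,\lambda_1)$ gives a system for $A_I$, of dimension $e+1-|I|$. If $|I|\geq2$, this dimension is less than $e$. If $|I|=1$, it equals $e$, but the size has decreased, since $\lambda_1$ has been either removed or replaced by a weight $\mu$ with $|\mu|<|\lambda_1|$. So this system is good too, and hypothesis (ii) of Proposition~\ref{pencil} holds.

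Each $A_j$ is smooth of dimension $e$ and is locally defined in $Z({\bf i})$ by the $c+r-1$ equations of $V$ and one more. The differentials of the equations of $V$ are therefore independent along $A_j$, which is hypothesis (i).

We conclude that $Y(b-tf_1,f_2,\dots,f_r)$ is ordinary of pure dimension $e$ for all but finitely many $t$. Hence the given system is good.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Put $e=\dim X-r$. By (O1) and the openness of smoothness, it is enough to find one $f$ for which $Y_f$ is ordinary of pure dimension $e$.

Suppose first that $P=B$, so that $X={\mathcal B}_0$. By Lemma~\ref{unfold}(a), each $L_n$ is the restriction of some $L(\lambda_n)$ with $\lambda_n$ dominant. Let ${\bf i}$ be a reduced word for the longest element of the Weyl group, and consider the system with pairs $(\ell,\lambda_1),\dots,(\ell,\lambda_r)$. Since $\ell=\dim{\mathcal B}$, its dimension is $e$. For $f\in\prod_n H^0({\mathcal B},L(\lambda_n))$, write $Y_f$ for the zero scheme of the restriction of $f$ to $X$. Then $Y(f)=\pi_\ell^{-1}(Y_f)$, and by Proposition~\ref{good} this scheme is ordinary of pure dimension $e$ for general $f$.

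The map $\pi_\ell$ is an isomorphism over the open $B'$-orbit $\Omega\subseteq{\mathcal B}$. By Lemma~\ref{unfold}(c) the set $B'G$ is dense in $\tilde G$, so $B'X$ is dense in ${\mathcal B}$ and $U=\Omega\cap X$ is nonempty. Thus $Y_f\cap U$ is smooth of pure dimension $e$ for general $f$. The group $G$ acts on the space of $f$, and finitely many $G$-translates of $U$ cover $X$. It follows that $Y_f$ is smooth of pure dimension $e$ for general $f$. By global generation, $Y_f\setminus U$ is then empty or of dimension less than $e$ for general $f$. So $Y(f)\to Y_f$ is an isomorphism over a dense open set, and $Y_f$ is ordinary by Lemma~\ref{motive}(c).

For arbitrary $P$, the projection $\rho:G/B\to X$ is Zariski-locally trivial with fiber $P/B$, and $H^0(G/B,\rho^*L_n)=H^0(X,L_n)$. By the case just treated, $\rho^{-1}(Y_f)$ is ordinary of pure dimension $e+\dim P/B$ for general $f\in S$. Local triviality shows that $Y_f$ is smooth of pure dimension $e$ and that $\rho^{-1}(Y_f)\to Y_f$ has a section over a dense open set. By Lemma~\ref{motive}(c), $Y_f$ is ordinary.
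\end{proof}

\begin{thebibliography}{99}

\bibitem{ALRR} P. Achar, J. Louren\c{c}o, T. Richarz and S. Riche, \emph{Fixed points under pinning-preserving automorphisms of reductive group schemes}, arXiv:2212.10182.

\bibitem{AS} A. Adolphson and S. Sperber, \emph{$A$-hypergeometric series and the Hasse--Witt matrix of a hypersurface}, Finite Fields Appl. {\bf 41} (2016), 55--63.

\bibitem{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) {\bf 98} (1973), 480--497.

\bibitem{BK} S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES {\bf 63} (1986), 107--152.

\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem{BKu} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. {\bf 231}, Birkh\"auser, Boston, 2005.

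\bibitem{Br} P. Brosnan, \emph{On motivic decompositions arising from the method of Bia{\l}ynicki-Birula}, Invent. Math. {\bf 161} (2005), 91--111.

\bibitem{CR} A. Chatzistamatiou and K. R\"ulling, \emph{Hodge--Witt cohomology and Witt-rational singularities}, Doc. Math. {\bf 17} (2012), 663--781.

\bibitem{D} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 53--88.

\bibitem{G} M. Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France (N.S.) {\bf 21} (1985).

\bibitem{HLYY} A. Huang, B. Lian, S.-T. Yau and C. Yu, \emph{Hasse--Witt matrices, unit roots and period integrals}, arXiv:1801.01189.

\bibitem{I} L. Illusie, \emph{Ordinarit\'e des intersections compl\`etes g\'en\'erales}, The Grothendieck Festschrift, Vol.~II, Progr. Math. {\bf 87}, Birkh\"auser, Boston, 1990, 375--405.

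\bibitem{IR} L. Illusie and M. Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES {\bf 57} (1983), 73--212.

\bibitem{J} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. {\bf 107}, Amer. Math. Soc., Providence, 2003.

\bibitem{K} N. Koblitz, \emph{$p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compositio Math. {\bf 31} (1975), 119--218.

\bibitem{Ma} Yu. I. Manin, \emph{Correspondences, motifs and monoidal transformations}, Math. USSR-Sb. {\bf 6} (1968), 439--470.

\bibitem{M} B. Mazur, \emph{Frobenius and the Hodge filtration}, Bull. Amer. Math. Soc. {\bf 78} (1972), 653--667.

\bibitem{R} N. Ressayre, \emph{Spherical homogeneous spaces of minimal rank}, Adv. Math. {\bf 224} (2010), 1784--1800.

\bibitem{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Univ. Lecture Ser. {\bf 66}, Amer. Math. Soc., Providence, 2016.

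\bibitem{T} J. Tits, \emph{Le probl\`eme des mots dans les groupes de Coxeter}, Symposia Mathematica, Vol.~1, Academic Press, London, 1969, 175--185.

\bibitem{W} D. Wan, \emph{Newton polygons of zeta functions and $L$ functions}, Ann. of Math. (2) {\bf 137} (1993), 249--293.

\end{thebibliography}

\end{document}
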